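\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
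\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Mixed signs at supersingular primes]{Mixed signs in the Iwasawa theory of supersingular elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with supersingular reduction at an odd prime $p$ which splits in an imaginary quadratic field $K$. We prove the conjecture that all four signed Selmer groups of $E$ over the $\Z_p^2$-extension of $K$ are cotorsion. No further hypothesis is needed if $a_p\ne0$. If $a_p=0$, we assume that the conductor of $E$ is prime to the discriminant of $K$, and we exclude CM curves of root number $+1$ over $K$. We also prove that the four signed $p$-adic $L$-functions are non-zero. The argument for Selmer groups rests on a computation of the local Tate pairing in the coordinates given by the Coleman maps, combined with global reciprocity. As an application, we bound the growth of Selmer coranks in the $\Z_p^2$-extension.
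\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The work of Pollack \cite{Pol} and Kobayashi \cite{Kob}, extended by Sprung \cite{Spr12} to the case $a_p\neq0$, attaches a pair of signed Selmer groups and a pair of signed $p$-adic $L$-functions to an elliptic curve at a supersingular prime. Over the $\Z_p^2$-extension of an imaginary quadratic field in which $p$ splits, a sign can be chosen at each prime above $p$. This leads to the four Selmer groups of Kim \cite{Kim} and Sprung \cite{Spr16}, and to the four $p$-adic $L$-functions of Loeffler \cite{Loe} and Lei \cite{Lei}.

The four Selmer groups are conjectured to be cotorsion (see \cite[Conj.~3.5]{RS}), and the non-vanishing of the $p$-adic $L$-functions is a hypothesis in the very statement of the main conjectures of \cite{Spr16}. When $a_p=0$ and the two signs agree, both properties follow by restriction to the cyclotomic extension, where the theorems of Kato and Rohrlich apply; see \cite[Rem.~8.5]{LP} and \cite[Rem.~3.6]{RS}. That argument says nothing about mixed signs, because a cyclotomic character has the same conductor at both primes above $p$. In this note we treat all four choices of signs, whether or not $a_p$ vanishes.

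\subsection{The set-up}

Let $E/\Q$ be an elliptic curve of conductor $N$, and let $p$ be an odd prime of good supersingular reduction. Put $a=a_p(E)$. By the Hasse bound, either $a=0$, or $p=3$ and $a=\pm3$. We write $T=T_pE$ and $V=T\otimes\Q_p$, and we fix embeddings of $\Qb$ into $\Qb_p$ and $\mathbb C$.

Let $K$ be an imaginary quadratic field in which $p=\fp\fq$ splits. We denote by $K_\infty$ its $\Z_p^2$-extension, and by $K_\cyc$ and $K_\ac$ its cyclotomic and anticyclotomic $\Z_p$-extensions.

\subsection{Selmer groups and $p$-adic $L$-functions}

Two objects are attached to a pair of signs $\bullet,\circ\in\{\sharp,\flat\}$.
\begin{enumerate}
\item[(A)] The Selmer group $\Sel^{\bullet\circ}(E/K_\infty)$, with the $\bullet$-condition at $\fp$ and the $\circ$-condition at $\fq$; see \S\ref{ss:selmer}. For $a=0$ these are Kim's $\pm/\pm$ Selmer groups.
\item[(B)] The bounded two-variable $p$-adic $L$-function $L^{\bullet\circ}$; see \S\ref{ss:L}.
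\end{enumerate}

For the Selmer groups we work under the following hypothesis, which is empty if $a\ne0$.

\begin{ass}\label{ass}
If $a=0$, then $N$ is prime to the discriminant of $K$, and either $E$ has no complex multiplication or the root number of $E/K$ is $-1$.
\end{ass}

\begin{theorem}\label{thm:A}
Under Assumption \ref{ass}, the group $\Sel^{\bullet\circ}(E/K_\infty)$ is cotorsion over $\Z_p[[\Gal(K_\infty/K)]]$ for all $\bullet,\circ\in\{\sharp,\flat\}$.
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose that $p$ does not divide the class number $h_K$. Then $L^{\bullet\circ}\neq0$ for all $\bullet,\circ\in\{\sharp,\flat\}$.
\end{theorem}

\begin{remark}
Neither theorem restricts the rank of $E(K)$ or the image of the residual representation. The condition $p\nmid h_K$ in Theorem \ref{thm:B} serves only to quote the construction of $L^{\bullet\circ}$. When Assumption \ref{ass} fails, we do not prove the cotorsion conjecture for mixed signs.
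\end{remark}

There are three parts to the argument.
\begin{enumerate}[(a)]
\item We compute the Tate pairing on the kernels of the two Coleman maps. They are isotropic if $a=0$, but they are not if $a\ne0$.
\item We apply global reciprocity to a class satisfying the signed conditions. This is done over $K_\cyc$ if $a\ne0$, and over $K_\ac$ if $a=0$ and the signs differ. It forces the class to be locally trivial at a prime above $p$, and known results on Selmer groups of twists then show that the class is torsion.
\item For Theorem \ref{thm:B} we use a third line, the $\Z_p$-extension unramified outside $\fp$. Along it, the choice of sign at $\fq$ only contributes a unit.
\end{enumerate}

Theorem \ref{thm:A} has the following consequence for the classical Selmer group. Let $K_n\subset K_\infty$ be the subfield with $\Gal(K_n/K)\simeq(\Z/p^n\Z)^2$.

\begin{corollary}\label{cor}
Suppose that $a=0$ (as is automatic for $p\geq5$) and that Assumption \ref{ass} holds. Then
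\[
\rank E(K_n)\le\operatorname{corank}_{\Z_p}\Sel_{p^\infty}(E/K_n)=O(p^n).
\]
\end{corollary}

\subsection{One-variable results}

We deduce Theorem \ref{thm:A} from finer statements over $\Z_p$-extensions. The first of them also covers real quadratic fields.

\begin{theorem}\label{thm:C}
\hfill
\begin{enumerate}[(i)]
\item Suppose that $a\neq0$, and let $F$ be any quadratic field in which $p$ splits. Then $\Sel^{\bullet\circ}(E/F_\cyc)$ is cotorsion for all $\bullet,\circ\in\{\sharp,\flat\}$.
\item Suppose that $a=0$ and that Assumption \ref{ass} holds. Then $\Sel^{\sharp\flat}(E/K_\ac)$ and $\Sel^{\flat\sharp}(E/K_\ac)$ are cotorsion.
\end{enumerate}
\end{theorem}

Part (i) confirms, for Sprung's local conditions over quadratic fields, the expectation of B\"uy\"ukboduk and Lei \cite[Rem.~3.27]{BL}. Part (ii) includes the case of root number $-1$, in which the rank of $E$ is unbounded in $K_\ac$.

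\subsection{Related works}

\begin{itemize}
\item[(1)] \textbf{Beilinson--Flach elements.} In \cite[Prop.~2.23]{Spr16} and \cite[Thm.~3.7]{CCSS}, cotorsion is derived from the hypothesis $L^{\bullet\circ}\ne0$. We do not use this implication. Theorems \ref{thm:A} and \ref{thm:B} are proved independently.

\item[(2)] \textbf{Anticyclotomic theory.} Selmer groups with equal signs over $K_\ac$ are studied by Castella and Wan \cite{CW}. Our inputs on this line are the theorems of Cornut--Vatsal \cite{CV} and Nekov\'a\v r \cite{Nek07,Nek12}, the latter building on the methods of Kolyvagin and Bertolini--Darmon. Twisting the Tate pairing by complex conjugation is a familiar device in that theory; see \cite{How}.

\item[(3)] \textbf{Functional equations.} Sprung \cite{Spr17} symmetrized his logarithm matrix in order to obtain functional equations, whose effect on Taylor coefficients is studied in \cite{DS}. We keep the original matrix, as in \cite{Lei,Spr16}, and exploit its lack of symmetry. For $a\ne0$ we make no claim about the symmetrized variants.

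\item[(4)] \textbf{Twisted $L$-values and ranks.} The first moment in \S\ref{ss:moment} follows the averaging method of Rohrlich \cite{Roh}; results of this kind for powers of a split prime are due to Kwon and Sun \cite{KS}. The use of signed Selmer groups to bound ranks in $K_\infty$ goes back to Lei and Sprung \cite{LS}.
\end{itemize}

\section{Preliminaries}

In this section we fix notation for Iwasawa cohomology, prove two lemmas about Sprung's matrices, and recall the global results that we need. All characters have finite order, and ``almost all'' means all but finitely many.

\subsection{Iwasawa cohomology}

Let $F$ be a quadratic field in which $p=\fp\fq$ splits. Let $F_\infty$ be $F_\cyc$ or, when $F=K$, any one of $K_\cyc$, $K_\ac$ and $K_\infty$. Put $\Gamma=\Gal(F_\infty/F)$ and $\Lambda=\Z_p[[\Gamma]]$. Let $Q$ be the fraction field of $\Lambda$, and let $f\mapsto\bar f$ be the involution which inverts the elements of $\Gamma$.

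Let $D\simeq\Z_p^2$ be the Galois group of the maximal abelian pro-$p$ extension of $\Q_p$, and fix a generator $\gamma$ of its inertia subgroup. For $v\mid p$, the image $\gamma_v$ of $\gamma$ under the decomposition map $D\to\Gamma$ has infinite order. A character $\chi$ has \emph{level} $n$ at $v$ if $\chi(\gamma_v)$ has order $p^n$. Cyclotomic and anticyclotomic characters have the same level at $\fp$ and $\fq$.

Let $\bT=T\otimes\Lambda$, with Galois acting on $\Lambda$ by the inverse of the tautological character, and let $V_\chi=\bT\otimes_{\Lambda,\chi}\Qb_p$. Let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $Np\infty$. We put
\[
\bH^i=H^i(G_\Sigma,\bT),\qquad H_v=H^1(F_v,\bT)\quad(v\mid p).
\]
The localization of a class $c$ at $v$ is denoted by $c_v$, and its specialization at $\chi$ by $c_\chi$.

\begin{lemma}\label{lem:std}
\hfill
\begin{enumerate}[(a)]
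\item The module $H_v$ is free of rank two, and its formation commutes with specialization.
\item We have $\rank\bH^1-\rank\bH^2=2$.
\item For finite $w\nmid p$ and every $\chi$, we have $H^1(F_w,V_\chi)=0$.
\item If $\Gamma\simeq\Z_p$ and $c\in\bH^1$ satisfies $c_\chi=0$ for infinitely many $\chi$, then $c$ is torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
The $G_{\Q_p}$-module $E[p]$ is irreducible, so it has no $H^0$ or $H^2$. Together with the local Euler characteristic formula, this gives (a). Part (b) is the global Euler characteristic formula. Since $E$ has finite torsion over local fields, $H^0(F_w,V_\chi)$ and $H^2(F_w,V_\chi)$ vanish, which gives (c). Finally, $\bH^1/\pi\bH^1$ injects into $H^1(G_\Sigma,\bT/\pi\bT)$ for each non-zero $\pi\in\Lambda$, and a non-torsion element of $\bH^1$ is non-zero in the fibre at almost all height-one primes. This gives (d).
\end{proof}

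Let $(\ ,\ )_L$ be the sum of the Tate pairings at the primes above $v$ of a finite layer $L/F$. It is symmetric, because the Weil pairing is alternating. The formula
\[
\langle x,y\rangle_v=\varprojlim_L\sum_{g\in\Gal(L/F)}(x,gy)_L\,g
\]
defines a pairing $H_v\times H_v\to\Lambda$ which is linear in $x$ and satisfies $\langle y,x\rangle_v=\overline{\langle x,y\rangle_v}$. Its value at $\chi$ is the Tate pairing of $x_\chi$ and $y_{\chi^{-1}}$, so it is non-degenerate. Global reciprocity and Lemma \ref{lem:std}(c) give
\begin{equation}\label{eq:rec}
\langle c_\fp,c'_\fp\rangle_\fp+\langle c_\fq,c'_\fq\rangle_\fq=0\qquad(c,c'\in\bH^1).
\end{equation}

Choose an involution $\tau\in\Gal(F_\infty/\Q)$ which is non-trivial on $F$. It acts on $\Lambda$ trivially in the cyclotomic case, and by $f\mapsto\bar f$ in the anticyclotomic case. As $E$ is defined over $\Q$, it acts semilinearly on $\bH^1$ and exchanges $H_\fp$ and $H_\fq$. By functoriality,
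\begin{equation}\label{eq:tau}
\langle x,y\rangle_\fq=\tau\bigl(\langle\tau x,\tau y\rangle_\fp\bigr)\qquad(x,y\in H_\fq).
\end{equation}

\subsection{Logarithm matrices}

Let $\Phi_i(t)$ be the $p^i$-th cyclotomic polynomial. Following \cite{Spr17}, put
\[
C_i(t)=\begin{pmatrix}a&1\\-\Phi_i(t)&0\end{pmatrix},\qquad
C=\begin{pmatrix}a&1\\-p&0\end{pmatrix},\qquad P_n=C_1\cdots C_n.
\]
For $n\ge1$, let $\kappa_n=(\kappa_n^\sharp,\kappa_n^\flat)^{\mathsf T}$ be the first column of $P_{n-1}$, where $P_0=1$. If $\zeta$ has order $p^n$, then $\Phi_n(\zeta)=0$ and $\Phi_i(\zeta)=p$ for $i>n$. Hence
\begin{equation}\label{eq:P}
P_m(\zeta)=\kappa_n(\zeta)\cdot(a,1)\,C^{m-n}\qquad(m\ge n).
\end{equation}
The vector $\kappa_n(\zeta)$ is non-zero, since $P_{n-1}(\zeta)$ is invertible. If $a=0$, then $\kappa_n^\flat=0$ for odd $n$ and $\kappa_n^\sharp=0$ for even $n$. The case $a\ne0$ is quite different.

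\begin{lemma}\label{lem:val}
Suppose that $a\ne0$. Let $\Gamma'\simeq\Z_p$ and $1\neq\gamma'\in\Gamma'$. For a character $\chi$ of $\Gamma'$ such that $\chi(\gamma')$ has order $p^n>1$, write $(x_\chi,y_\chi)^{\mathsf T}=\kappa_n(\chi(\gamma'))$.
\begin{enumerate}[(a)]
\item If $f_0,f_1\in\Z_p[[\Gamma']]\otimes\Qb_p$ satisfy $f_0(\chi)y_\chi+f_1(\chi)x_\chi=0$ for almost all $\chi$, then $f_0=f_1=0$.
\item If $f_0,f_1,f_2\in\Z_p[[\Gamma']]$ satisfy $f_0(\chi)y_\chi^2+f_1(\chi)x_\chi y_\chi+f_2(\chi)x_\chi^2=0$ for almost all $\chi$, then $f_0=f_1=f_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the valuation by $\operatorname{val}(p)=1$, so that $\operatorname{val}(a)=1$. Let $\zeta$ have order $p^n$. For $1\le j\le n-1$ we have $\operatorname{val}\Phi_{n-j}(\zeta)=p^{-j}$. Let $(x_j,y_j)^{\mathsf T}$ be the first column of $C_{n-j}(\zeta)\cdots C_{n-1}(\zeta)$, and put $d_j=\operatorname{val}(x_j/y_j)$. Then $d_1=1-p^{-1}$ and
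\[
x_{j+1}=ax_j+y_j,\qquad y_{j+1}=-\Phi_{n-j-1}(\zeta)\,x_j.
\]
If $d_j>-1$, then $x_{j+1}$ and $y_j$ have the same valuation, so $d_{j+1}=-d_j-p^{-j-1}$. By induction, $d_j=(-1)^{j+1}\sum_{i=0}^j(-p)^{-i}$, which lies in $(-1,1)$. Since $p=3$, we obtain
\[
\operatorname{val}(x_\chi/y_\chi)=(-1)^n\cdot\tfrac34+o(1)\qquad(n\to\infty).
\]
By Weierstrass preparation, for $f\neq0$ the valuation of $f(\chi)$ tends to the $\mu$-invariant of $f$. The valuation of $x_\chi/y_\chi$ has no limit, which proves (a). In (b) the $\mu$-invariants are integers. Divide by $y_\chi^2$ and let $n$ tend to infinity through even values. The valuations of the non-zero terms then have limits which are distinct modulo $\Z$, as they lie in different classes among $0$, $\frac34$ and $\frac12$. So these terms cannot cancel.
\end{proof}

The next lemma measures how far $\kappa_n$ is from being invariant under $t\mapsto t^{-1}$.

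\begin{lemma}\label{lem:U}
There is a matrix $U\in M_2(\Z_p[[t-1]])$ such that $U(\zeta)\kappa_n(\zeta)=\kappa_n(\zeta^{-1})$ whenever $\zeta$ has order $p^n>1$, and such that
\[
U(1)=1,\qquad U'(1)=\frac1{(p+1)^2-a^2}\begin{pmatrix}p(p+1)&a\\-p^2a&p+1-a^2\end{pmatrix}.
\]
In particular, if $a\ne0$, then $U_{12}$ and $U_{21}$ are non-zero and $U_{21}/U_{12}$ takes the value $-p^2$ at $t=1$.
\end{lemma}

\begin{proof}
Put $U_m=P_m(t^{-1})P_m(t)^{-1}$. Let $\zeta$ have order $p^n$ with $1\le n\le m$. Since $P_m(\zeta)\adj P_m(\zeta)=0$, formula \eqref{eq:P} shows that $(a,1)C^{m-n}\adj P_m(\zeta)=0$. Using \eqref{eq:P} at $\zeta^{-1}$, we get $P_m(\zeta^{-1})\adj P_m(\zeta)=0$. Thus the monic polynomial $\det P_m=\Phi_1\cdots\Phi_m$ divides $P_m(t^{-1})\adj P_m(t)$, and $U_m$ has entries in $\Z[t,t^{-1}]$. Evaluating $U_m(t)P_m(t)=P_m(t^{-1})$ at $\zeta$ gives $U_m(\zeta)\kappa_n(\zeta)=\kappa_n(\zeta^{-1})$.

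Let $U$ be a limit point of the $U_m$ in the compact ring $M_2(\Z_p[[t-1]])$. Only $U'(1)$ remains to be computed. Put $e=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. From $\Phi_i'(1)=p^i(p-1)/2$ we get $C_i'(1)C^{-1}=\frac{p-1}2p^{i-1}e$. Therefore
\[
U_m'(1)=-2\sum_{i=1}^mC^{i-1}C_i'(1)C^{-i}=(1-p)\sum_{j=0}^{m-1}C^j\,e\,(\adj C)^j.
\]
Since $p\mid a$, the powers of $C$ tend to zero. So $B=U'(1)$ is the unique solution of $B-CB\adj C=(1-p)e$, that is, of
\[
BC-pCB=\begin{pmatrix}0&0\\p(p-1)&0\end{pmatrix}.
\]
The matrix in the statement satisfies this equation.
\end{proof}

\subsection{Selmer groups of twists}

\begin{proposition}\label{prop:global}
\hfill
\begin{enumerate}[(a)]
\item For almost all characters $\chi$ of $\Gal(F_\cyc/F)$, we have $H^1_f(F,V_\chi)=0$.
\item Suppose that $a=0$ and that Assumption \ref{ass} holds. For almost all characters $\chi$ of $\Gal(K_\ac/K)$ and each $v\mid p$, the map $H^1_f(K,V_\chi)\to H^1(K_v,V_\chi)$ is injective.
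\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \cite{Roh} and \cite[Thm.~14.2]{Kat}, applied to $E$ and to its twist by $F$.

For (b), let $L\subset K_\ac$ be a layer of sufficiently large degree. The faithful characters of $\Gal(L/K)$ are conjugate over $\Q_p$. Let $M$ be the corresponding component of $H^1_f(L,V)$. We must show that $M$ injects into $\bigoplus_{w\mid v}H^1(L_w,V)$.

Suppose that the root number is $+1$. By \cite[Thm.~1.4]{CV}, we have $L(E/K,\chi,1)\ne0$ for a faithful $\chi$. By \cite[Thm.~A]{Nek12}, the corresponding Selmer group vanishes; the condition on the Galois image required there follows from Serre's open image theorem. Hence $M=0$.

Suppose that the root number is $-1$. By \cite[Thm.~1.5 and \S4]{CV}, there is a CM point on $E$ whose $\chi$-component is non-zero for a faithful $\chi$. The only quadratic subfield of $L$ is $K$, and $E$ does not have CM by $K$ because $p$ is split and supersingular. So \cite[Thm.~3.2]{Nek07} applies: the $\chi$-part of $E(L)$ has rank one, and that of the Tate--Shafarevich group is finite. Thus $M$ is an irreducible $\Q_p[\Gal(L/K)]$-module containing the class of a point of infinite order. Such a point has non-zero image in $H^1(L_w,V)$, so the localization map is injective on $M$.
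\end{proof}

\section{Signed local conditions}

We now introduce the Coleman maps and the Selmer groups, and we carry out the local computation on which Theorem \ref{thm:A} depends.

\subsection{Coleman maps}

We need only the following property of the Coleman maps.

\begin{proposition}\label{prop:col}
Let $R=\Z_p[[D]]$. The Coleman maps form an $R$-linear map to row vectors
\[
\Col=(\Col^\sharp,\Col^\flat)\colon H^1(\Q_p,T\otimes R)\longrightarrow R^2
\]
with the following property. If $\chi$ is a character of $D$ and $\zeta=\chi(\gamma)$ has order $p^n>1$, then the specialization $\Col_\chi$ satisfies
\begin{equation}\label{eq:col}
H^1_f(\Q_p,V_\chi)=\{z\in H^1(\Q_p,V_\chi):\Col_\chi(z)\,\kappa_n(\zeta)=0\}.
\end{equation}
\end{proposition}

\begin{proof}
The maps are constructed in \cite[\S2.2]{Spr16}, extending \cite{Kob,Spr12,Kim}. By their definition, $-\Col(z)\kappa_n(\gamma)$ is congruent modulo $\gamma^{p^n}-1$ to the pairing of $z$ with a family of local points $(c_{n,m})_m$, trace-compatible along the unramified tower. At a character of level $n$, the logarithm of this family is a Gauss sum times the resolvent of a normal basis, so it is non-zero. Thus the family specializes to a generator of the line $H^1_f(\Q_p,V_{\chi^{-1}})$, whose orthogonal complement is $H^1_f(\Q_p,V_\chi)$.
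\end{proof}

Extending scalars along $R\to\Lambda$, we obtain maps $\Col_v\colon H_v\to\Lambda^2$ for $v\mid p$. The same local construction, with the same $\gamma$, is used at both primes. Hence $\tau$ carries $\ker\Col_\fq^\bullet$ to $\ker\Col_\fp^\bullet$.

\begin{lemma}\label{lem:inj}
If $\Gamma\simeq\Z_p$, then $\Col_v$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\Col_v(z)=0$. By \eqref{eq:col}, every specialization of $(\gamma_v-1)z$ lies in $H^1_f$. So $(\gamma_v-1)z$ is a norm-compatible family of points of the formal group of $E$ in a ramified $\Z_p$-extension. The formal group has height two, so such a family is zero \cite{CG}. Since $H_v$ is free, $z=0$.
\end{proof}

\subsection{Selmer groups}\label{ss:selmer}

\begin{definition}
The group $\Sel^{\bullet\circ}(E/F_\infty)$ consists of the classes in $H^1(F_\infty,E[p^\infty])$ which are locally trivial away from $p$, and which are orthogonal to $\ker\Col_\fp^\bullet$ and $\ker\Col_\fq^\circ$ under Tate duality. We also put
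\[
S^{\bullet\circ}(F_\infty)=\{c\in\bH^1:\Col^\bullet_\fp(c_\fp)=\Col^\circ_\fq(c_\fq)=0\}.
\]
\end{definition}

\begin{lemma}\label{lem:crit}
\hfill
\begin{enumerate}[(a)]
\item If $S^{\bullet\circ}(F_\infty)$ is torsion, then $\bH^2$ is torsion and $\Sel^{\bullet\circ}(E/F_\infty)$ is cotorsion.
\item If $S^{\bullet\circ}(K_\cyc)$ or $S^{\bullet\circ}(K_\ac)$ is torsion, then so is $S^{\bullet\circ}(K_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Poitou--Tate duality gives an exact sequence
\[
0\to S^{\bullet\circ}(F_\infty)\to\bH^1\to\frac{H_\fp}{\ker\Col_\fp^\bullet}\oplus\frac{H_\fq}{\ker\Col_\fq^\circ}\to\Sel^{\bullet\circ}(E/F_\infty)^\vee\to\bH^2.
\]
The direct sum has rank at most two. Under the hypothesis of (a), so does $\bH^1$. By Lemma \ref{lem:std}(b), $\bH^1$ then has rank two and $\bH^2$ is torsion. This proves (a).

For (b), take $F_\infty=K_\infty$. Let $\pi$ generate the kernel of the projection from $\Lambda$ to the Iwasawa algebra of the $\Z_p$-extension in question, and let $A$ be the discrete valuation ring $\Lambda_{(\pi)}$. Since $H^0(G_\Sigma,\bT/\pi\bT)=0$, the module $\bH^1\otimes A$ is free, and $S^{\bullet\circ}(K_\infty)\otimes A$ is a saturated submodule. If it were non-zero, it would contain an element not divisible by $\pi$. The image of that element in $H^1(G_\Sigma,\bT/\pi\bT)\otimes A$ would be non-zero and killed by $\Col_\fp^\bullet$ and $\Col_\fq^\circ$, contrary to the hypothesis.
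\end{proof}

\subsection{The Tate pairing}

Suppose that $\Gamma\simeq\Z_p$. By Lemma \ref{lem:inj}, there is a basis $e_1,e_2$ of $H_\fp\otimes Q$ with $\Col_\fp(e_1)=(1,0)$ and $\Col_\fp(e_2)=(0,1)$. Over $Q$, the kernel of $\Col_\fp^\flat$ is spanned by $e_1$, and that of $\Col_\fp^\sharp$ by $e_2$. Let $G$ be the invertible matrix with entries $G_{ij}=\langle e_i,e_j\rangle_\fp$.

\begin{proposition}\label{prop:gram}
\hfill
\begin{enumerate}[(a)]
\item If $a=0$, then $G_{11}=G_{22}=0$, while $G_{12}$ and $G_{21}$ are non-zero.
\item If $a\ne0$, then $G_{11}$ and $G_{22}$ are non-zero. The quotient $G_{22}/G_{11}$ is regular at the trivial character and takes the value $p^2$ there.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For almost all $\chi$, the vectors $e_1,e_2$ specialize to a basis at $\chi$ and at $\chi^{-1}$. Let $\zeta=\chi(\gamma_\fp)$ have order $p^n>1$. By \eqref{eq:col}, the lines $H^1_f$ at $\chi$ and $\chi^{-1}$ are spanned by the vectors with coordinates $\kappa_n(\zeta)^{\mathsf T}J$ and $\kappa_n(\zeta^{-1})^{\mathsf T}J$. These lines are orthogonal, so
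\begin{equation}\label{eq:orth}
\kappa_n(\zeta)^{\mathsf T}\,J\,G(\chi)\,J^{\mathsf T}\,\kappa_n(\zeta^{-1})=0.
\end{equation}
If $a=0$, this says that $G_{22}(\chi)=0$ for odd $n$ and $G_{11}(\chi)=0$ for even $n$. Since $G$ is invertible, (a) follows.

Let $a\neq0$, and write $U$ for $U(\gamma_\fp)$. By Lemma \ref{lem:U} and \eqref{eq:orth}, the quadratic form with matrix $JGJ^{\mathsf T}U$ vanishes on $\kappa_n(\zeta)$ for almost all $\chi$. After clearing denominators, Lemma \ref{lem:val}(b) shows that this matrix is alternating. Hence $G$ is a multiple of $U^{-1}J$, that is,
\[
G=u\begin{pmatrix}U_{12}&U_{22}\\-U_{11}&-U_{21}\end{pmatrix}\qquad\text{for some }u\in Q^\times.
\]
Now (b) follows from the last assertion of Lemma \ref{lem:U}.
\end{proof}

\section{Cotorsion of the Selmer groups}

In this section we combine Proposition \ref{prop:gram} with the reciprocity law \eqref{eq:rec}.

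\subsection{The cyclotomic extension}

\begin{proposition}\label{prop:cyc}
If $a\ne0$, or if $a=0$ and $\bullet=\circ$, then $S^{\bullet\circ}(F_\cyc)$ is torsion.
\end{proposition}

\begin{proof}
Let $c\in S^{\bullet\circ}(F_\cyc)$. By Proposition \ref{prop:global}(a) and Lemma \ref{lem:std}(c),(d), it suffices to show that $c_\chi$ lies in $H^1_f$ at $\fp$ and $\fq$ for infinitely many $\chi$. If $a=0$ and $\bullet=\circ$, then \eqref{eq:col} gives this for all ramified $\chi$ whose level has a suitable parity.

Suppose that $a\ne0$, so that $p=3$. We claim that $c_\fp$ and $c_\fq$ are zero. Write $c_\fp=fe_i$ and $\tau c_\fq=ge_j$, with $f,g\in Q$ and $i,j\in\{1,2\}$. Since $\tau$ acts trivially on $\Lambda$, formulae \eqref{eq:rec} and \eqref{eq:tau} with $c'=c$ give
\[
f\bar f\,G_{ii}+g\bar g\,G_{jj}=0.
\]
By Proposition \ref{prop:gram}(b), if one of $f$ and $g$ is non-zero then both are. In that case $h=f/g$ satisfies $h\bar h=-G_{jj}/G_{ii}$. At the trivial character $\mathbf 1$, the right-hand side takes the value $-1$, $-p^2$ or $-p^{-2}$. The functions $h$ and $\bar h$ have the same order at $\mathbf 1$, so this order is zero and
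\[
h(\mathbf 1)^2\in\{-1,-p^2,-p^{-2}\},\qquad h(\mathbf 1)\in\Q_3.
\]
This is impossible, because $-1$ is not a square in $\Q_3$.
\end{proof}

\subsection{The anticyclotomic extension}

For $a=0$ the signed conditions are isotropic, so nothing is learnt by pairing a class with itself. We pair it with its complex conjugate instead.

\begin{proposition}\label{prop:ac}
Suppose that $a=0$ and that Assumption \ref{ass} holds. Then $S^{\sharp\flat}(K_\ac)$ and $S^{\flat\sharp}(K_\ac)$ are torsion.
\end{proposition}

\begin{proof}
The two modules are exchanged by $\tau$, so let $c\in S^{\sharp\flat}(K_\ac)$. Since $\tau$ acts on $\Lambda$ by $f\mapsto\bar f$, formula \eqref{eq:tau} gives
\[
\langle c_\fq,\tau c_\fp\rangle_\fq=\overline{\langle\tau c_\fq,c_\fp\rangle_\fp}=\langle c_\fp,\tau c_\fq\rangle_\fp.
\]
Thus the two terms of \eqref{eq:rec} for $c'=\tau c$ are equal, and
\[
\langle c_\fp,\tau c_\fq\rangle_\fp=0.
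\]
Now $c_\fp\in Qe_2$ and $\tau c_\fq\in Qe_1$, and $G_{21}\ne0$ by Proposition \ref{prop:gram}(a). Therefore $c_\fp=0$ or $c_\fq=0$.

Suppose that $c_\fq=0$. For every $\chi$ of odd level, \eqref{eq:col} shows that $c_\chi$ belongs to $H^1_f(K,V_\chi)$, and its localization at $\fq$ is zero. By Proposition \ref{prop:global}(b), we have $c_\chi=0$ for almost all such $\chi$. Hence $c$ is torsion by Lemma \ref{lem:std}(d). If $c_\fp=0$, the same argument applies to the characters of even level.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
Theorem \ref{thm:C} follows from Propositions \ref{prop:cyc} and \ref{prop:ac} and Lemma \ref{lem:crit}(a). For $F=K$, the two propositions together cover every value of $a$ and every pair of signs. By Lemma \ref{lem:crit}(b), the module $S^{\bullet\circ}(K_\infty)$ is torsion in each case, and Lemma \ref{lem:crit}(a) gives Theorem \ref{thm:A}.
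\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $F_\infty=K_\infty$. Choose independent classes $c,c'\in\bH^1$ and a non-zero element $h\in\Lambda$ which kills $\bH^2$. Since $S^{\bullet\circ}(K_\infty)$ is torsion, the four determinants
\[
\Delta^{\bullet\circ}=\Col_\fp^\bullet(c_\fp)\Col_\fq^\circ(c'_\fq)-\Col_\fp^\bullet(c'_\fp)\Col_\fq^\circ(c_\fq)
\]
are non-zero. Put $f=h(\gamma_\fp-1)(\gamma_\fq-1)\prod_{\bullet,\circ}\Delta^{\bullet\circ}$.

For every $\chi$ we have $H^2(G_\Sigma,V_\chi)=\bH^2\otimes_{\Lambda,\chi}\Qb_p$. By the Euler characteristic formula, $\dim H^1(G_\Sigma,V_\chi)$ is therefore bounded independently of $\chi$, and it equals two if $h(\chi)\ne0$. Suppose that $f(\chi)\ne0$. By \eqref{eq:col}, the group $H^1_f(K,V_\chi)$ is the kernel of the specialization of $(\Col_\fp^\bullet,\Col_\fq^\circ)$, where the signs are given by the parities of the levels of $\chi$ at $\fp$ and $\fq$. This map is bijective because $\Delta^{\bullet\circ}(\chi)\ne0$. Hence $H^1_f(K,V_\chi)=0$.

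By Monsky's theorem \cite{Mon}, the characters which kill $f$ lie in finitely many sets of the form $\{\chi:\chi(g)=\zeta\}$ with $1\ne g\in\Gamma$. Each of these sets contains $O(p^n)$ characters of $\Gal(K_n/K)$. The corank of $\Sel_{p^\infty}(E/K_n)$ is the sum of $\dim H^1_f(K,V_\chi)$ over the characters of that group, so it is $O(p^n)$.
\end{proof}

\section{Non-vanishing of the $p$-adic $L$-functions}

In this section $F_\infty=K_\infty$, and we do not impose Assumption \ref{ass}.

\subsection{Signed $p$-adic $L$-functions}\label{ss:L}

Let $\alpha\ne\beta$ be the roots of $X^2-aX+p$. For $\xi\in\{\alpha,\beta\}$, the vector $u_\xi=(-1,p/\xi)^{\mathsf T}$ satisfies $Cu_\xi=\xi u_\xi$. The columns of Sprung's logarithm matrix \cite{Spr17} are $\Log_\xi(t)=\lim_mP_m(t)C^{-m-2}u_\xi$. By \eqref{eq:P}, for $\zeta$ of order $p^n>1$ we have
\begin{equation}\label{eq:log}
\Log_\xi(\zeta)=-\xi^{-n-1}\kappa_n(\zeta),\qquad\Log_\xi(1)=\xi^{-2}u_\xi.
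\end{equation}

Let $\chi$ be a character of $\Gamma$, viewed as a Hecke character of conductor $\mathfrak f$ and root number $W(\chi)$. For a suitable period $\Omega$, put
\[
\mathscr L(\chi)=\frac{\sqrt{\Nm\mathfrak f}}{W(\chi)}\cdot\frac{L(E/K,\chi,1)}{\Omega}.
\]
Let $\mathfrak n$ and $w$ be the conductor and the root number of $E/K$. The twist by $\chi$ has root number $w\chi(\mathfrak n)W(\chi)^2$, so
\begin{equation}\label{eq:fe}
\mathscr L(\chi)=w\,\chi(\mathfrak n)\,\mathscr L(\chi^{-1}).
\end{equation}
If $\chi$ has level $n$ at $v$, set
\[
\mathcal E_v(\xi,\chi)=\begin{cases}\xi^{-n-1}&\text{if }n\ge1,\\(1-\chi(v)\xi^{-1})(1-\chi(v)^{-1}\xi^{-1})&\text{if }n=0.\end{cases}
\]

\begin{theorem}[Loeffler, Lei]\label{thm:LL}
Suppose that $p\nmid h_K$. There is a matrix $\mathbf L=(L^{\bullet\circ})$ with entries in $\Lambda\otimes\Qb_p$ such that, for all $\xi,\eta\in\{\alpha,\beta\}$ and all $\chi$,
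\[
\Log_\xi(\chi(\gamma_\fp))^{\mathsf T}\,\mathbf L(\chi)\,\Log_\eta(\chi(\gamma_\fq))=\mathcal E_\fp(\xi,\chi)\,\mathcal E_\fq(\eta,\chi)\,\mathscr L(\chi).
\]
\end{theorem}

\begin{proof}
The four distributions interpolating the right-hand side are constructed in \cite{Loe}. They are factored there for $a=0$, and in \cite{Lei} in general; see also \cite[\S2.2]{Spr16}. Other conventions for periods, Gauss sums and the Artin map multiply $\mathscr L$ by a constant and a group element, or replace $\chi$ by $\chi^{-1}$. This does not affect what follows.
\end{proof}

\subsection{A first moment}\label{ss:moment}

Let $\Gamma'\simeq\Z_p$ be the Galois group of the $\Z_p$-extension of $K$ unramified outside $\fp$. Let $\mathcal X_n$ be the set of characters of $\Gamma'$ of level $n\ge1$ at $\fp$. They have conductor $\fp^{n+1}$, of norm $q=p^{n+1}$.

\begin{proposition}\label{prop:moment}
The average of $L(E/K,\chi,1)$ over $\chi\in\mathcal X_n$ tends to $1$ as $n\to\infty$.
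\end{proposition}

\begin{proof}
Implied constants may depend on $E$, $K$, $p$ and a small fixed $\epsilon>0$. The local Artin map $r\colon\Z_p^\times=\mathcal O_{K,\fp}^\times\to\Gamma'$ has open image and kernel $\mu_{p-1}$. The set $\mathcal X_n$ consists of the faithful characters of the cyclic group $\Gamma'/r(1+q\Z_p)$. So the average of $\chi(g)$ vanishes unless $g$ lies in $\Gamma'_n=r(1+p^n\Z_p)$.

Let $b(\fa)\ll\Nm\fa^\epsilon$ be the unitarily normalized coefficients of $L(E/K,s)$. The approximate functional equation reads
\[
L(E/K,\chi,1)=\sum_{\fp\nmid\fa}\frac{b(\fa)\chi(\fa)}{\sqrt{\Nm\fa}}\,\phi\Bigl(\frac{\Nm\fa}{Y}\Bigr)+w\chi(\mathfrak n)W(\chi)^2\sum_{\fp\nmid\fa}\frac{b(\fa)\chi^{-1}(\fa)}{\sqrt{\Nm\fa}}\,\phi\Bigl(\frac{\Nm\fa}{Y'}\Bigr).
\]
Here $YY'$ is a fixed multiple of $q^2$, and $\phi$ is a fixed bounded function of rapid decay with $\phi(y)\to1$ as $y\to0$. We take $Y=q^{3/2}$, so that $Y'\asymp q^{1/2}$.

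In the average of the first sum, only the ideals $\fa$ with Artin symbol in $\Gamma'_n$ survive. Fix an ideal class, and an integral ideal $\mathfrak b$ prime to $\fp$ in the inverse class. If $\fa$ survives and $\fa\mathfrak b=(x)$, then $x$ lies in one of at most $p-1$ classes modulo $\fp^n$. Distinct elements of such a class are at distance at least $p^{n/2}$ in $\mathbb C$. So there are $O(1+Z/q)$ surviving ideals of norm at most $Z$.

A fixed ideal $\fa\ne(1)$ has non-trivial Artin symbol in $\Gamma'$, since a generator of $\fa^{h_K}$ is not a root of unity. Thus the least norm $Z_n$ of a surviving ideal $\fa\neq(1)$ tends to infinity. Summing over dyadic intervals, these ideals contribute
\[
O\bigl(Z_n^{-1/2+\epsilon}+q^{-1}Y^{1/2+\epsilon}\bigr)=o(1).
\]
The ideal $\fa=(1)$ contributes $\phi(1/Y)=1+o(1)$.

For the second sum, write the root number as a Gauss sum:
\[
W(\chi)=q^{-1/2}\chi(g_n)\sum_{x\in(\Z/q\Z)^\times}\chi(r(x))^{-1}e^{2\pi ix/q},
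\]
where $g_n\in\Gamma'$ does not depend on $\chi\in\mathcal X_n$. Then
\[
W(\chi)^2=q^{-1}\chi(g_n)^2\sum_{y\in(\Z/q\Z)^\times}\chi(r(y))^{-1}\,\mathrm{Kl}(1,y;q),
\]
and the Kloosterman sums satisfy $|\mathrm{Kl}(1,y;q)|\le2\sqrt q$. When we average against $\chi(\mathfrak n)\chi^{-1}(\fa)$, at most $p(p-1)$ values of $y$ survive. So that average is $O(q^{-1/2})$ uniformly in $\fa$, and the second sum contributes $O(q^{-1/2}(Y')^{1/2+\epsilon})=o(1)$.
\end{proof}

\subsection{Restriction to the split-prime extension}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We show that each $L^{\bullet\circ}$ has non-zero image in $\Z_p[[\Gamma']]\otimes\Qb_p$. Let $\sigma\in\Gamma'$ be the Frobenius element at $\fq$, and put
\[
s=\sigma+\sigma^{-1},\qquad\varepsilon^\sharp=a(s-a)+p-1,\qquad\varepsilon^\flat=s-a.
\]
Modulo the maximal ideal of $\Z_p[[\Gamma']]$ we have $\varepsilon^\sharp\equiv-1$ and $\varepsilon^\flat\equiv2$, so both are units. Using $\eta^2=a\eta-p$, one finds that
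\[
(\varepsilon^\sharp,\varepsilon^\flat)\Log_\eta(1)=1-s\eta^{-1}+\eta^{-2}\qquad(\eta\in\{\alpha,\beta\}).
\]
At a character $\chi$ of $\Gamma'$, the right-hand side equals $\mathcal E_\fq(\eta,\chi)$. The vectors $\Log_\alpha(1)$ and $\Log_\beta(1)$ are independent. So for $\chi\in\mathcal X_n$ and $\zeta=\chi(\gamma_\fp)$, Theorem \ref{thm:LL} and \eqref{eq:log} give
\[
\kappa_n(\zeta)^{\mathsf T}\,\mathbf L(\chi)=-\mathscr L(\chi)\,\bigl(\varepsilon^\sharp(\chi),\varepsilon^\flat(\chi)\bigr).
\]
Fix the sign $\circ$, and let $\ell=(\ell^\sharp,\ell^\flat)$ be the image of $(L^{\sharp\circ},L^{\flat\circ})$ in $(\Z_p[[\Gamma']]\otimes\Qb_p)^2$, divided by $-\varepsilon^\circ$. Then
\begin{equation}\label{eq:ell}
\ell(\chi)\,\kappa_n(\zeta)=\mathscr L(\chi)\qquad(\chi\in\mathcal X_n,\ n\ge1).
\end{equation}
By Proposition \ref{prop:moment}, for every large $n$ the right-hand side is non-zero for some $\chi\in\mathcal X_n$. If $a=0$, odd $n$ give $\ell^\sharp\ne0$ and even $n$ give $\ell^\flat\ne0$.

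If $a\ne0$, we know so far that $\ell\ne(0,0)$. Let $\sigma_{\mathfrak n}\in\Gamma'$ be the Artin symbol of $\mathfrak n$, and write $U$ for $U(\gamma_\fp)$. By \eqref{eq:fe}, \eqref{eq:ell} and Lemma \ref{lem:U}, the value at $\chi$ of the row vector $\ell-w\sigma_{\mathfrak n}\bar\ell\,U$ kills $\kappa_n(\zeta)$, for all $n\ge1$ and $\chi\in\mathcal X_n$. Lemma \ref{lem:val}(a) then gives
\[
\ell=w\sigma_{\mathfrak n}\,\bar\ell\,U.
\]
If $\ell^\flat=0$, the second coordinate of this identity reads $\overline{\ell^\sharp}\,U_{12}=0$. If $\ell^\sharp=0$, the first reads $\overline{\ell^\flat}\,U_{21}=0$. Since $U_{12}$ and $U_{21}$ are non-zero, either case would force $\ell=(0,0)$. Hence $\ell^\sharp$ and $\ell^\flat$ are both non-zero.
\end{proof}

\begin{thebibliography}{CCSS18}

\bibitem[BL17]{BL} K.~B\"uy\"ukboduk and A.~Lei, \emph{Integral Iwasawa theory of Galois representations for non-ordinary primes}, Math. Z. \textbf{286} (2017), 361--398.

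\bibitem[CCSS18]{CCSS} F.~Castella, M.~\c Ciperiani, C.~Skinner and F.~Sprung, \emph{On the Iwasawa main conjectures for modular forms at non-ordinary primes}, arXiv:1804.10993.

\bibitem[CG96]{CG} J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.

\bibitem[CV07]{CV} C.~Cornut and V.~Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, in $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320, 2007, 121--186.

\bibitem[CW16]{CW} F.~Castella and X.~Wan, \emph{Perrin-Riou's main conjecture for elliptic curves at supersingular primes}, arXiv:1607.02019.

\bibitem[DS19]{DS} C.~Dion and F.~Sprung, \emph{Consequences of functional equations for pairs of $p$-adic $L$-functions}, arXiv:1906.08377.

\bibitem[How04]{How} B.~Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. \textbf{140} (2004), 1439--1472.

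\bibitem[Kat04]{Kat} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kim14]{Kim} B.~D.~Kim, \emph{Signed-Selmer groups over the $\Z_p^2$-extension of an imaginary quadratic field}, Canad. J. Math. \textbf{66} (2014), 826--843.

\bibitem[Kob03]{Kob} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem[KS]{KS} J.~Kwon and H.-S.~Sun, \emph{Non-vanishing of special $L$-values of cusp forms on $\mathrm{GL}(2)$ with totally split prime power twists}, preprint.

\bibitem[Lei14]{Lei} A.~Lei, \emph{Factorisation of two-variable $p$-adic $L$-functions}, Canad. Math. Bull. \textbf{57} (2014), 845--852.

\bibitem[Loe14]{Loe} D.~Loeffler, \emph{$p$-adic integration on ray class groups and non-ordinary $p$-adic $L$-functions}, in Iwasawa Theory 2012, Contrib. Math. Comput. Sci. 7, Springer, 2014, 357--378.

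\bibitem[LP19]{LP} A.~Lei and B.~Palvannan, \emph{Codimension two cycles in Iwasawa theory and elliptic curves with supersingular reduction}, Forum Math. Sigma \textbf{7} (2019), e25.

\bibitem[LS20]{LS} A.~Lei and F.~Sprung, \emph{Ranks of elliptic curves over $\Z_p^2$-extensions}, Israel J. Math. \textbf{236} (2020), 183--206.

\bibitem[Mon81]{Mon} P.~Monsky, \emph{On $p$-adic power series}, Math. Ann. \textbf{255} (1981), 217--227.

\bibitem[Nek07]{Nek07} J.~Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, in $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320, 2007, 471--547.

\bibitem[Nek12]{Nek12} J.~Nekov\'a\v r, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. \textbf{64} (2012), 588--668.

\bibitem[Pol03]{Pol} R.~Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. \textbf{118} (2003), 523--558.

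\bibitem[Roh84]{Roh} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem[RS23]{RS} J.~Ray and F.~Sprung, \emph{On the signed Selmer groups for motives at non-ordinary primes in $\Z_p^2$-extensions}, arXiv:2309.02016.

\bibitem[Spr12]{Spr12} F.~Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures}, J. Number Theory \textbf{132} (2012), 1483--1506.

\bibitem[Spr16]{Spr16} F.~Sprung, \emph{The Iwasawa main conjecture for elliptic curves at odd supersingular primes}, arXiv:1610.10017.

\bibitem[Spr17]{Spr17} F.~Sprung, \emph{On pairs of $p$-adic $L$-functions for weight-two modular forms}, Algebra Number Theory \textbf{11} (2017), 885--928.

\end{thebibliography}

\end{document}
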